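# Local time is a Hausdorff measure at every level: Gaussian random fields and the stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Xiao conjectured that, for the linear stochastic heat equation, the exact Hausdorff measure of a fixed level set is bounded above and below by constant multiples of the local time. We prove that it *equals* a constant multiple of the local time, and that almost surely this holds *for all levels simultaneously*. The same is true for fractional Brownian motion and for anisotropic, strongly locally nondeterministic Gaussian fields with stationary increments. This extends Perkins' theorem on Brownian motion to these fields. For nonstationary fields whose increments decorrelate across scales, the identity holds with a deterministic density. An example shows that the decorrelation hypothesis cannot be dropped.

## 1. Introduction

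### 1.1 Setting

Fix $H_1,\dots,H_N\in(0,1)$ and an integer $d$ with $1\le d<Q:=\sum_i1/H_i$. Put
$$\alpha=d/Q,\qquad \varphi(r)=r^{Q-d}(\log\log(1/r))^{\alpha},\qquad r\circ t=(r^{1/H_1}t_1,\dots,r^{1/H_N}t_N).$$
Let $\rho$ be a continuous translation-invariant metric on $\mathbb R^N$ with $\rho(r\circ s,r\circ t)=r\rho(s,t)$. One example is $\sum_i|s_i-t_i|^{H_i}$, and all others are comparable to it. The closed ball $B(t,r)$ has Lebesgue measure $|B(t,r)|=cr^Q$.

Fix one of two conventions. A *set of size $r$* is either a closed ball of radius $r/2$ (as in [LX]), or a compact set of diameter at most $r$. Define
$$\mathcal H^\varphi(A)=\lim_{\delta\to0}\inf\Big\{\sum_i\varphi(r_i):\ A\subset\bigcup_iS_i,\ S_i\text{ of size }r_i\le\delta\Big\}.$$
Our results hold under either convention. In both, the closed $\delta$-neighbourhood of a set of size $r$ lies in a set of size $r+2\delta$.

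Let $Y$ be a continuous centered Gaussian field on an open set $O\subset\mathbb R^N$. Let $X:O\to\mathbb R^d$ have independent copies of $Y$ as its components. We write $\|\cdot\|_m$ for the $L^m(\mathbb P)$ norm. Each condition below is required on every compact rectangle in $O$, with constants $c,C,\eta>0$ that may depend on the rectangle.

**(A1)** $\|Y(s)-Y(t)\|_2\le C\rho(s,t)$.

**(A2)** $\operatorname{Var}(Y(t)\mid Y(t^1),\dots,Y(t^m))\ge c\min_i\rho(t,t^i)^2$ for all $m\ge1$.

Away from the origin, these two are condition (A) of [LX]. We also consider the following.

**(D)** If $0<r\le R\le1$, $\rho(s,t)\le r$ and $\rho(s',t)\le R$, then
$$\big|\mathbb E[(Y(s)-Y(t))(Y(s')-Y(t))]\big|\le CrR\,\big((r/R)^\eta+R^\eta\big).$$

**(S)** $Y=Y^0+Y^1$, where $Y^0$ is a centered Gaussian field on $\mathbb R^N$ with stationary increments (the same for all rectangles), and $\|Y^1(s)-Y^1(t)\|_2\le C\rho(s,t)^{1+\eta}$.

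Under (A1) and (A2), $X$ has a jointly continuous local time ([X09, Theorem 8.2], [LX, Theorem 2.1]). In particular, almost surely there are Radon measures $L(z,\cdot)$, $z\in\mathbb R^d$, on $O$ with the following property. For each $\chi\in C_c(O)$, the function $z\mapsto\int\chi(t)L(z,dt)$ is a continuous density of the image of $\chi(t)\,dt$ under $X$. It follows that each $L(z,\cdot)$ is carried by $X^{-1}(z)$.

### 1.2 Previous results

For linear Brownian motion, Taylor and Wendel [TW] identified the local time at a fixed level with a Hausdorff measure. Perkins [Pe] proved the identity for all levels simultaneously, and Barlow, Perkins and Taylor [BPT] extended it to a class of Lévy processes. These proofs use the Markov property.

For the fields considered here, the best results I know of concern one fixed level $z$.

* Xiao [X97] obtained $cL(z,T)\le\mathcal H^\varphi(X^{-1}(z)\cap T)<\infty$ for approximately isotropic, strongly locally nondeterministic fields with stationary increments.
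* Baraka and Mountford [BM] proved $\mathcal H^\varphi(X^{-1}(0)\cap T)=cL(0,T)$ for fractional Brownian motion.
* Lee and Xiao proved the lower bound $cL(z,T)$ under condition (A) [LX, Theorem 4.1], and finiteness for the stochastic heat equation [LX, Theorem 5.3]. For that equation they conjectured the upper bound $CL(z,T)$ [LX, Remark 5.4].

Fields of Brownian sheet type, studied in [Le], form a different class and are not treated here.

### 1.3 New results

Define
$$\Theta(t)=\limsup_{r\to0}\ \sup\Big\{\frac{L(X(t),S)}{\varphi(r)}:\ S\ni t,\ S\text{ of size }r\Big\}.$$

**Theorem 1.** *Assume (A1) and (A2).*

*(a) For each compact rectangle $T\subset O$ there is $c>0$ such that, almost surely, $\mathcal H^\varphi(X^{-1}(z)\cap A)\ge cL(z,A)$ for all $z\in\mathbb R^d$ and all Borel $A\subset T$.*

*(b) Suppose (D) also holds. There is a deterministic Borel function $\kappa$ on $O$, locally bounded away from $0$ and $\infty$, such that almost surely*
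$$\mathcal H^\varphi(X^{-1}(z)\cap A)=\int_A\kappa(t)\,L(z,dt)\quad\text{for all }z\in\mathbb R^d\text{ and all Borel }A\subset O.$$
*For each fixed $t$, $\Theta(t)=1/\kappa(t)$ almost surely. Moreover, almost surely, for every $z$ this equality holds at $L(z,\cdot)$-almost every $t$.*

*(c) If (S) holds, then (D) holds and $\kappa$ is constant.*

**Corollary 2.** *In each of the following cases, with $d<Q$, there is a constant $\kappa\in(0,\infty)$ such that almost surely*
$$\mathcal H^\varphi(X^{-1}(z)\cap A)=\kappa L(z,A)\quad\text{for all }z\in\mathbb R^d\text{ and all Borel }A\subset O.$$

*(i) $X$ solves $\partial_tX=\Delta X+\dot W$, $X(0,\cdot)=0$, on $O=(0,\infty)\times\mathbb R^n$. The $d$ components of $\dot W$ are independent. They have covariance $\delta_0(t-s)|x-y|^{-\beta}$ with $0<\beta<2\wedge n$, or are space-time white noises with $n=\beta=1$. Here*
$$\rho=|t-s|^{(2-\beta)/4}+|x-y|^{(2-\beta)/2},\qquad Q=\frac{2(2+n)}{2-\beta}.$$

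*(ii) $X$ is an $\mathbb R^d$-valued fractional Brownian motion of index $H$ on $O=\mathbb R^N\setminus\{0\}$, and $\rho=|t-s|^H$. Here $\mathcal H^\varphi$ is the Euclidean Hausdorff measure with gauge $r^{N-Hd}(\log\log(1/r))^{Hd/N}$.*

Part (i) proves the Lee–Xiao conjecture, with equality and with no exceptional levels. Part (ii) extends [BM] from one level to all levels, and [Pe] from $(N,d,H)=(1,1,\frac12)$ to the whole range $Hd<N$. We characterize $\kappa$ through $\Theta$ but do not compute its value. Section 7 shows that (b) fails under (A1) and (A2) alone.

### 1.4 Method

The probabilities in a law of the iterated logarithm are too large for a union bound over levels. Instead we observe that the set of bad points can essentially be read off from a noisy copy $X+\sigma X'$, where $\sigma$ is a negative power of $\log\log(1/r)$. Given the noisy copy, the bad set is deterministic while $X$ is still strongly locally nondeterministic. A maximal inequality then controls all levels at once (Section 3). A threshold estimate (Lemma 7) produces the exact constant without self-similarity.

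Several ingredients are classical. The moment method is that of Berman and Pitt, as in [X97, LX]. The stopping argument in Lemma 7 is modelled on the Hoffmann-Jørgensen inequality. Covering bad points at a much smaller scale follows [Ta, X97]. Lemma 9 is a standard density theorem (compare [Fe, §2.10]).

In Sections 2–6 we assume (A1) and (A2). We fix compact rectangles $T\subset\operatorname{int}T'\subset T'\subset O$; countably many such $T$ cover $O$. By (A1), Dudley's entropy bound and Gaussian concentration give two standard facts. First, for $B(t,r)\subset T'$ and $u>0$,
$$\mathbb P\Big(\sup_{s\in B(t,r)}|X(s)-X(t)|>ur\Big)\le Ce^{-cu^2}.\tag{1}$$
Second, almost surely, for all sufficiently small $\delta$,
$$|X(s)-X(s')|\le\delta\log(1/\delta)\qquad(s,s'\in T',\ \rho(s,s')\le2\delta).\tag{2}$$

## 2. Moment bounds

Let $g_\varepsilon$ be the density of $N(0,\varepsilon^2I_d)$. Fix $\gamma\in(0,1)$ with $d+2\gamma<Q$, and put $a=1-(d+2\gamma)/Q$.

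**Lemma 3.** *Let $V$ be a continuous centered Gaussian field with $d$ i.i.d. components on a compact set $K\subset\mathbb R^N$. Let $P$ be empty or a single point, and suppose that for all $m\ge0$,*
$$\operatorname{Var}(V_1(s)\mid V_1(s^1),\dots,V_1(s^m))\ge c_0\big(1\wedge\rho(s,P\cup\{s^1,\dots,s^m\})\big)^2.\tag{3}$$
*Let $f:K\to\mathbb R^d$ be continuous, and let $S\subset K$ and $0\le\chi\le1_S$ be Borel. Put*
$$\ell^\varepsilon(x)=\int\chi(s)\,g_\varepsilon(V(s)+f(s)-x)\,ds.$$
*As $\varepsilon\to0$, this converges in every $L^m$ to a limit $\ell^0(x)$. For $\varepsilon,\varepsilon'\in[0,1]$,*
$$\|\ell^\varepsilon(x)\|_m\le Cm^\alpha|S|^{1-\alpha}\qquad(m=1,2,\dots),\tag{4}$$
$$\|\ell^\varepsilon(x)-\ell^{\varepsilon'}(y)\|_m\le Cm^2|S|^a\big(|x-y|+|\varepsilon-\varepsilon'|\big)^\gamma\qquad(m\text{ even}).\tag{5}$$
*The constant depends only on $c_0,K,\rho,d,\gamma$.*

*Proof.* If $F$ has at most $m$ points, then $|\{s\in S:\rho(s,F)\le u\}|\le\min(|S|,Cmu^Q)$. Integrating this distribution function gives, for $0<p<Q$,
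$$\int_S(1\wedge\rho(s,F))^{-p}\,ds\le Cm^{p/Q}|S|^{1-p/Q}.$$
For distinct $s^1,\dots,s^m\notin P$, put
$$a_i=1\wedge\rho(s^i,P\cup\{s^l:l<i\}),\qquad b_i=1\wedge\rho(s^i,P\cup\{s^l:l>i\}).$$
Integrating one variable at a time,
$$\int_{S^m}\prod_ia_i^{-p}=\int_{S^m}\prod_ib_i^{-p}\le\big(Cm^{p/Q}|S|^{1-p/Q}\big)^m.\tag{6}$$

Let $\Sigma$ be the covariance matrix of $(V_1(s^i))_i$. Its determinant is a product of successive conditional variances, so $\det\Sigma\ge\prod_ic_0a_i^2$. The joint density of the $V(s^i)$ is therefore at most $C^m\prod_ia_i^{-d}$. With (6), this gives (4) for $\varepsilon>0$.

For (5), let $\varepsilon,\varepsilon'>0$ and $\Delta=|x-y|+|\varepsilon-\varepsilon'|$. The Fourier transforms of $g_\varepsilon(\cdot-x)$ and $g_{\varepsilon'}(\cdot-y)$ differ by at most $\min(2,\Delta|\xi|)\le2\Delta^\gamma|\xi|^\gamma$. By Fourier inversion, the $m$-th moment in (5) is at most
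$$C^m\Delta^{\gamma m}\int_{S^m}(\det\Sigma)^{-d/2}\,\mathbb E\prod_i|\zeta^i|^\gamma,$$
where $(\zeta^i)_i$ is centered Gaussian with covariance $\Sigma^{-1}\otimes I_d$.

The quantity $1/(\Sigma^{-1})_{ii}$ is the variance of $V_1(s^i)$ given the other values. By (3) it is at least $c_0(a_ib_i)^2$. Hölder's inequality now gives
$$\mathbb E\prod_i|\zeta^i|^\gamma\le(C\sqrt m)^m\prod_i(a_ib_i)^{-\gamma}.$$
Also
$$\prod_ia_i^{-d-\gamma}b_i^{-\gamma}\le\prod_ia_i^{-d-2\gamma}+\prod_ib_i^{-d-2\gamma}.$$
So (6) gives (5). This implies the convergence as $\varepsilon\to0$, and both bounds pass to the limit. ∎

By (A2), $X$ satisfies (3) on $T'$ with $P=\varnothing$. For $m=0$, apply (A2) with a point $t^1\in T'$ far from $t$.

For $f\in C(T';\mathbb R^d)$ and Borel $U\subset T'$, put
$$\ell^*(f,U)=\sup_{x\in\mathbb R^d,\ \varepsilon>0}\int_Ug_\varepsilon(f(s)-x)\,ds,\qquad L^*(U)=\sup_zL(z,U).$$
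If $U$ is open, then $L^*(U)=\ell^*(X,U)$. The inequality $\ge$ is the occupation formula. For $\le$, approximate $1_U$ from below by functions in $C_c(U)$ and use continuity in $z$.

**Lemma 4.** *For deterministic $f,U$ as above and $0<\sigma\le1$,*
$$\mathbb E\,\ell^*(f+\sigma X,U)\le C\sigma^{-2d}(1+\|f\|_\infty)^d|U|^a.$$

*Proof.* Since $\ell^*(f+\sigma X,U)=\sigma^{-d}\ell^*(f/\sigma+X,U)$, we may take $\sigma=1$. Apply Lemma 3 with $\chi=1_U$ and a fixed even $m>(d+1)/\gamma$. Kolmogorov's chaining inequality gives, for every unit lattice cube $J\subset\mathbb R^d$,
$$\Big\|\sup_{x\in J,\ 0<\varepsilon\le1}\ell^\varepsilon(x)\Big\|_2\le C|U|^a.$$
Put $M=1+\|f\|_\infty+\sup_{T'}|X|$. If $\varepsilon\ge1$ or $|x|\ge M$, then $\ell^\varepsilon(x)\le C|U|$. By Cauchy–Schwarz,
$$\mathbb E\,\ell^*(f+X,U)\le C|U|+C|U|^a\sum_J\mathbb P(\operatorname{dist}(0,J)\le M)^{1/2}.$$
The sum is at most $C(1+\|f\|_\infty)^d$, because $\sup_{T'}|X|$ has Gaussian tails. ∎

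## 3. Sets that are null at every level

Let $X'$ be an independent copy of $X$.

**Lemma 5.** *Let $U_1,\dots,U_n\subset T'$ be open, let $A_i,A_i'$ be Borel subsets of $C(T';\mathbb R^d)$, and let $0<\sigma\le1$. Suppose that $\mathbb P(f+\sigma X'\in A_i')\ge\frac12$ for every $i$ and every $f\in A_i$. Then*
$$\mathbb E\,L^*\Big(\bigcup_{i:\,X\in A_i}U_i\Big)\le C\sigma^{-2d}\Big(\sum_i|U_i|\,\mathbb P(X+\sigma X'\in A_i')\Big)^a,$$
*where $C$ does not depend on $n$, $\sigma$ or the sets.*

*Proof.* Put
$$\tilde X=X+\sigma X',\qquad G=\bigcup_{i:X\in A_i}U_i,\qquad \tilde G=\bigcup_{i:\tilde X\in A_i'}U_i.$$
Given $X$, each point of $G$ lies in $\tilde G$ with probability at least $\frac12$. By Fubini's theorem, for every $z$,
$$L(z,G)\le2\,\mathbb E_{X'}L(z,\tilde G)\le2\,\mathbb E_{X'}\ell^*(X,\tilde G).$$
Hence $\mathbb EL^*(G)\le2\,\mathbb E\ell^*(X,\tilde G)$.

The field $X''=(\sigma X-X')/\sqrt{1+\sigma^2}$ is a copy of $X$ independent of $\tilde X$, and
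$$X=\frac{\tilde X}{1+\sigma^2}+\frac{\sigma}{\sqrt{1+\sigma^2}}X''.$$
The set $\tilde G$ is determined by $\tilde X$. Apply Lemma 4 conditionally on $\tilde X$, and then Hölder's inequality:
$$\mathbb E\ell^*(X,\tilde G)\le C\sigma^{-2d}\,\mathbb E\Big[\big(1+\sup_{T'}|\tilde X|\big)^d|\tilde G|^a\Big]\le C\sigma^{-2d}(\mathbb E|\tilde G|)^a.$$
Finally, $\mathbb E|\tilde G|\le\sum_i|U_i|\,\mathbb P(\tilde X\in A_i')$. ∎

Call a random set $E\subset T$ **negligible** if both of the following hold.

* For each fixed $t$, almost surely $t\notin E$.
* Almost surely, for every $z$, the set $E$ is $L(z,\cdot)$-null and $\mathcal H^\varphi(E\cap X^{-1}(z))=0$.

Subsets and countable unions of negligible sets are negligible.

Fix $q\in(0,1)$, and put $r_k=q^k$ and $B=B(0,2)$. Choose $k_0$ such that $B(t,2r_{k_0})\subset T'$ for all $t\in T$. For $f\in C(T';\mathbb R^d)$ and $t\in T$, define
$$f_{t,k}(s)=\frac{f(t+r_k\circ s)-f(t)}{r_k}\quad(s\in B),\qquad W_j(t,f)=(f_{t,k})_{k_0\le k<e^{j+1}}.$$
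The vector $W_j(t,f)$ lies in a finite product $\mathbb B_j$ of copies of $C(B;\mathbb R^d)$. We give $\mathbb B_j$ the supremum norm over $k$ and $s$.

**Proposition 6.** *Let $b,c>0$. For all large $j$, let $D_j\subset T$ be deterministic, and let $F_j:\mathbb B_j\to\mathbb R$ be $j^b$-Lipschitz, with*
$$\mathbb P\big(F_j(W_j(t,X))>0\big)\le e^{-cj}\qquad(t\in D_j).$$
*Put $E_j=\{t\in D_j:F_j(W_j(t,X))\ge1\}$. Then $\limsup_jE_j$ is negligible.*

*Proof.* The statement for fixed $t$ is the Borel–Cantelli lemma.

For large $j$, let $\delta=\delta_j=\exp(-e^{2j})$. Choose a maximal set $\{t_i\}\subset D_j$ with mutual distances at least $\delta$. The open balls $U_i$ of radius $\delta$ about the $t_i$ cover $D_j$. The open balls of radius $\delta/2$ are disjoint, so $\sum_i|U_i|\le C$.

*Step 1: bad balls.* Take $\sigma=j^{-b-2}$ and
$$A_i=\{f:F_j(W_j(t_i,f))>\tfrac23\},\qquad A_i'=\{f:F_j(W_j(t_i,f))>\tfrac13\}.$$
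By (1) and a union bound over $k$,
$$\mathbb P(\|W_j(t_i,X')\|>j)\le Ce^{j-c'j^2}.$$
Off this event, adding $\sigma X'$ to $f$ changes $F_j(W_j(t_i,f))$ by at most $1/j$. So for large $j$ the hypothesis of Lemma 5 holds, and $\mathbb P(X+\sigma X'\in A_i')\le2e^{-cj}$. Thus $G_j=\bigcup_{i:X\in A_i}U_i$ satisfies
$$\mathbb EL^*(G_j)\le Cj^{2d(b+2)}e^{-acj}.$$

*Step 2: balls with large oscillation.* Let $G_j'$ be the union of the $U_i$ with $\operatorname{diam}X(U_i)>j\delta$. Apply Lemma 5 with $\sigma=1$ to the sets $\{\operatorname{diam}f(U_i)>j\delta\}$ and $\{\operatorname{diam}f(U_i)>j\delta/2\}$. By (1), its hypothesis holds for large $j$, and $\mathbb EL^*(G_j')\le Ce^{-c'j^2}$. Together with Step 1, this gives
$$\sum_j\big(j^{d+1}L^*(G_j)+je^{2dj}L^*(G_j')\big)<\infty\quad\text{a.s.}\tag{7}$$
Fix an outcome for which (2) and (7) hold. The rest of the proof is deterministic and applies to every $z$.

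*Step 3: local time.* For large $j$ and $t\in D_j\cap U_i$, (2) gives
$$\|W_j(t,X)-W_j(t_i,X)\|\le2\delta\log(1/\delta)\,q^{-e^{j+1}}=o(j^{-b}).$$
So $t\in E_j\cap U_i$ implies $X\in A_i$. Hence $E_j\subset G_j$ for large $j$. By (7), $\limsup_jE_j$ is $L(z,\cdot)$-null.

*Step 4: Hausdorff measure.* Suppose that $n$ of the balls $U_i$ lie in an open set $G$, meet $X^{-1}(z)$, and satisfy $\operatorname{diam}X(U_i)\le w\delta$. The half-radius balls are disjoint, so the occupation formula gives
$$n\delta^Q\le C\,|\{t\in G:|X(t)-z|\le w\delta\}|\le C(w\delta)^dL^*(G).\tag{8}$$

Cover $E_j\cap X^{-1}(z)$ by the balls $U_i$ that meet $X^{-1}(z)$ and have $X\in A_i$. Count those with $\operatorname{diam}X(U_i)\le j\delta$ by (8) with $G=G_j$ and $w=j$. Count the others with $G=G_j'$ and $w=e^{2j}$, which (2) permits.

Since $\varphi(2\delta)\le Cj\delta^{Q-d}$, the $\varphi$-sum of this cover is at most a constant times the $j$-th term of (7). The covers with $j\ge j_0$ together cover $X^{-1}(z)\cap\limsup_jE_j$. Letting $j_0\to\infty$ completes the proof. ∎

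## 4. An exact law of the iterated logarithm off a negligible set

Fix a continuous $\psi:\mathbb R^N\to[0,1]$ that vanishes outside $B$ and is not identically zero. For $w\in C(B;\mathbb R^d)$, put
$$\Phi_\varepsilon(w)=\int\psi(s)\,g_\varepsilon(w(s))\,ds.$$
This functional is $C\varepsilon^{-d-1}$-Lipschitz. Let $Z_k^\varepsilon(t)=\Phi_\varepsilon(X_{t,k})$. By a change of variables and continuity of the local time, almost surely, for all $t$ and $k$,
$$Z_k(t):=Z^0_k(t):=\lim_{\varepsilon\to0}Z_k^\varepsilon(t)=r_k^{d-Q}\int\psi\big(r_k^{-1}\circ(s-t)\big)\,L(X(t),ds).\tag{9}$$
By (A2), the fields $X_{t,k}$ satisfy (3) on $B$ with $P=\{0\}$, uniformly in $t\in T$ and $k\ge k_0$. All probability estimates in this section are uniform in $t$ and $k$.

**Lemma 7.** *Write $Z=Z_k(t)$.*

*(i) There are $0<u_0<u_1$ such that, for all large $j$,*
$$\mathbb P(Z>u_0j^\alpha)\ge e^{-j/2},\qquad\mathbb P(Z>u_1j^\alpha)\le e^{-2j}.$$

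*(ii) For $0<u<v$ there is $c>0$ such that, for all large $j$,*
$$\mathbb P(Z>vj^\alpha)\le e^{-cj}\,\mathbb P(Z>uj^\alpha)+e^{-3j}.$$

*Proof.* (i) The upper bound follows from (4) and Markov's inequality with $m=j$.

For the lower bound, let $\Sigma$ be the covariance matrix of $(Y_{t,k}(s^i))_{i\le m}$. Then
$$\mathbb E(Z_k^\varepsilon(t))^m=(2\pi)^{-md/2}\int\prod_i\psi(s^i)\,\det(\Sigma+\varepsilon^2I)^{-d/2}\,ds.$$
By Lemma 3 and monotone convergence, this also holds at $\varepsilon=0$.

Put $e_i=\rho(s^i,\{0,s^1,\dots,s^{i-1}\})\le2$. By (A1), $\det\Sigma\le\prod_iCe_i^2$. For $u\le2$, the points $s^i$ with $e_i\ge u$ are $u$-separated in $B$, so there are at most $Cu^{-Q}$ of them. The $l$-th largest $e_i$ is therefore at most $Cl^{-1/Q}$. It follows that $\det\Sigma\le C^m(m!)^{-2/Q}$, and so $\|Z\|_m\ge cm^\alpha$.

The Paley–Zygmund inequality for $Z^m$, together with (4), gives
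$$\mathbb P(Z>cm^\alpha/2)\ge\frac{(\mathbb EZ^m)^2}{4\,\mathbb EZ^{2m}}\ge e^{-C_1m}.$$
Take $m=\lfloor j/(2C_1)\rfloor$.

(ii) Put $\Delta=(v-u)/3$. Cut $B$ into finitely many slabs $S_i=\{s\in B:ih\le s_1<(i+1)h\}$. Let $\ell_i\ge0$ be the variable $\ell^0(0)$ of Lemma 3 for $V=X_{t,k}$, $f=0$ and $\chi=\psi1_{S_i}$. Then $Z=\sum_i\ell_i$ almost surely.

By (4), $\|\ell_i\|_j\le Cj^\alpha h^{1-\alpha}$. We can therefore fix $h$, independently of $j$, so small that $\mathbb P(\ell_i>\Delta j^\alpha)\le e^{-4j}$. For large $j$,
$$\mathbb P\big(\max_i\ell_i>\Delta j^\alpha\big)\le e^{-3j}.$$

Let $\mathcal F_i$ be the completed $\sigma$-field generated by $X_{t,k}$ on $\bigcup_{l\le i}S_l$. Put $R_i=\sum_{l\ge i+2}\ell_l$. The slabs with $l\ge i+2$ are at distance at least $ch^{H_1}$ from those with $l\le i$. By (A2), the conditional covariance given $\mathcal F_i$ satisfies (3) on $\bigcup_{l\ge i+2}S_l$, with $c_0$ depending on $h$.

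The proof of (4) uses only a bound on the joint density, which does not involve the mean. With the conditional Fatou lemma it gives
$$\mathbb E[R_i^m\mid\mathcal F_i]\le(C_hm^\alpha)^m.$$
Take $m=\lfloor c'j\rfloor$, where $C_h(c')^\alpha\le\Delta/e$. Then, for large $j$,
$$\mathbb P(R_i>\Delta j^\alpha\mid\mathcal F_i)\le e^{-m}\le e^{-cj}.$$

Let $\tau$ be the first $i$ with $\sum_{l\le i}\ell_l>uj^\alpha$. Then $\{\tau=i\}\in\mathcal F_i$ and $\{\tau<\infty\}=\{Z>uj^\alpha\}$. If $Z>vj^\alpha$ and every $\ell_i\le\Delta j^\alpha$, then $\tau<\infty$ and $R_\tau>\Delta j^\alpha$. Summing over the values of $\tau$ proves (ii). ∎

Let $I_j=\{k:e^j\le k<e^{j+1}\}$, and define
$$n_j(t,u)=\sum_{k\in I_j}\mathbb P(Z_k(t)>uj^\alpha),$$
$$\theta_{\psi,q}(t)=\inf\Big\{u>0:\limsup_jn_j(t,u)<\infty\Big\},\qquad\Theta_{\psi,q}(t)=\limsup_k\frac{Z_k(t)}{(\log k)^\alpha}.$$
The function $\theta_{\psi,q}$ is deterministic and Borel. Lemma 7 gives $u_0\le\theta_{\psi,q}\le u_1$. It also gives, for $u<v$ and large $j$,
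$$n_j(t,v)\le e^{-cj}n_j(t,u)+e^{1-2j}.\tag{10}$$

**Proposition 8.** *Off a negligible set, $\Theta_{\psi,q}\le\theta_{\psi,q}$. Under (D), equality holds off a negligible set.*

*Proof. Step 1: smoothing.* Put $\varepsilon_j=j^{-4/\gamma}$. For $0\le\varepsilon\le\varepsilon_j$, (5) gives $\|Z_k^{\varepsilon_j}(t)-Z_k^\varepsilon(t)\|_{2j}\le Cj^{-2}$. So for large $j$,
$$\mathbb P\big(|Z_k^{\varepsilon_j}(t)-Z_k^\varepsilon(t)|>1/j\big)\le(C/j)^{2j}\le e^{-3j}.\tag{11}$$
Proposition 6 therefore applies with $D_j=T$ and
$$F_j(w)=j\max_{k_0\le k<e^{j+1}}|\Phi_{\varepsilon_j}(w_k)-\Phi_{\varepsilon_{2j}}(w_k)|-1.$$
Thus, for $t$ off a negligible set and all large $j$,
$$\max_{k_0\le k<e^{j+1}}|Z_k^{\varepsilon_j}(t)-Z_k^{\varepsilon_{2j}}(t)|\le2/j.$$
Sum this bound along $j,2j,4j,\dots$ and use (9). This gives $\max_{k\in I_j}|Z_k^{\varepsilon_j}(t)-Z_k(t)|\le4/j$. Hence, off a negligible set,
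$$\Theta_{\psi,q}(t)=\limsup_jj^{-\alpha}M_j(t),\qquad M_j(t):=\max_{k\in I_j}Z_k^{\varepsilon_j}(t).\tag{12}$$
Note that $M_j(t)$ is a function of $W_j(t,X)$ whose Lipschitz constant is polynomial in $j$.

*Step 2: upper bound.* Fix rationals $0<u<v$ and let $D_j=\{t:n_j(t,u)\le j\}$. For $t\in D_j$, (10) and (11) give
$$\mathbb P(M_j(t)>vj^\alpha+1)\le je^{-cj}+2e^{1-2j}.$$
Apply Proposition 6 with $F_j=M_j-vj^\alpha-1$. If $\theta_{\psi,q}(t)<u$, then $t\in D_j$ for all large $j$. By (12), off a negligible set, $\theta_{\psi,q}(t)<u$ implies $\Theta_{\psi,q}(t)\le v$. Taking the union over $u,v$ proves the first assertion.

*Step 3: lower bound.* Assume (D). Fix rationals $0<u<v$ and now let $D_j=\{t:n_j(t,v)\ge1\}$. Choose a smooth $h:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. For $t\in D_j$ put
$$\xi_k=h\big(Z_k^{\varepsilon_j}(t)-uj^\alpha\big),\qquad\Xi=\sum_{k\in I_j}\xi_k.$$
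By (11) and (10), for large $j$,
$$\mathbb E\Xi\ge n_j(t,u)-e^{1-2j}\ge e^{cj}/2.$$

We use the Gaussian covariance identity. Let $\zeta,\zeta'$ be independent $N(0,\Sigma)$ vectors, and let $F,G$ be smooth with bounded gradients. Then
$$\operatorname{Cov}(F(\zeta),G(\zeta))=\int_0^1\mathbb E\big\langle\nabla F(\zeta),\,\Sigma\,\nabla G(x\zeta+\sqrt{1-x^2}\,\zeta')\big\rangle\,dx.$$
Replace the integrals defining $\xi_k$ and $\xi_l$ by Riemann sums. The resulting functions have gradients of $\ell^1$ norm at most $C\varepsilon_j^{-d-1}$. Apply the identity and pass to the limit. With (D), this gives for $k,l\in I_j$
$$|\operatorname{Cov}(\xi_k,\xi_l)|\le C\varepsilon_j^{-2d-2}\sup_{s,s'\in B}\big|\mathbb E[Y_{t,k}(s)Y_{t,l}(s')]\big|\le C\varepsilon_j^{-2d-2}\big(q^{\eta|k-l|}+q^{\eta e^j}\big).$$

The pairs with $|k-l|>j^2$ thus contribute at most $1$ to $\operatorname{Var}\Xi$ when $j$ is large. For the other pairs use $\operatorname{Cov}(\xi_k,\xi_l)\le\mathbb E\xi_k$. We obtain $\operatorname{Var}\Xi\le(2j^2+1)\mathbb E\Xi+1$. By Chebyshev's inequality,
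$$\mathbb P(M_j(t)<uj^\alpha-2)\le\mathbb P(\Xi=0)\le Cj^2e^{-cj}\qquad(t\in D_j).$$

Apply Proposition 6 with $F_j=uj^\alpha-2-M_j$. If $\theta_{\psi,q}(t)>v$, then $t\in D_j$ for infinitely many $j$. By (12), off a negligible set, $\theta_{\psi,q}(t)>v$ implies $\Theta_{\psi,q}(t)\ge u$. Take the union over $u,v$. ∎

## 5. Proof of Theorem 1(a) and (b)

For a Radon measure $\mu$ on $O$, regarded as an outer measure, put
$$D_\mu(t)=\limsup_{r\to0}\ \sup\{\mu(S)/\varphi(r):S\ni t,\ S\text{ of size }r\}.$$

**Lemma 9.** *Let $A\subset T$ and $u>0$. If $D_\mu<u$ on $A$, then $\mu(A)\le u\mathcal H^\varphi(A)$. If $D_\mu>u$ on $A$, then $\mu(A)\ge u\mathcal H^\varphi(A)$.*

*Proof.* In the first case, let $A_\delta$ be the set of $t\in A$ such that $\mu(S)\le u\varphi(r)$ for every $S\ni t$ of size $r\le\delta$. Summing over covers gives $\mu(A_\delta)\le u\mathcal H^\varphi(A)$, and $A_\delta\uparrow A$ as $\delta\downarrow0$.

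In the second case, take an open $G\supset A$ of finite measure. Consider all sets $S\subset G$ of size $r\le\delta$ with $\mu(S)>u\varphi(r)$. Vitali's greedy selection gives disjoint members $S_i$, of sizes $r_i$, such that every member of size $r$ meets some $S_i$ with $r_i\ge r/2$. We have $\sum_i\varphi(r_i)\le\mu(G)/u$.

A point of $A$ outside the compact set $\bigcup_{i\le m}S_i$ lies in a member of the family that is disjoint from this set. The point is therefore within $2r_i$ of some $S_i$ with $i>m$. So $A$ has a cover by sets of size at most $5\delta$, with $\varphi$-sum
$$\sum_{i\le m}\varphi(r_i)+\sum_{i>m}\varphi(5r_i).$$
Let $m\to\infty$, using $\varphi(5r)\le C\varphi(r)$. Then let $\delta\to0$ and take the infimum over $G$. ∎

For $n\ge1$, put $\lambda=1+1/n$ and $q=1/\lambda$. There is a finite family $\Psi_n$ of test functions $\psi$, as in Section 4, with two properties.

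1. Every set $S\ni0$ of size $1$ satisfies $1_S\le\psi$ for some $\psi\in\Psi_n$.
2. Every $\psi\in\Psi_n$ vanishes outside some set of size $\lambda$ that contains $0$.

To construct it, take a finite $\frac1{4n}$-net, for the Hausdorff distance, among the sets of size $1$ containing $0$. For each set in the net, choose $\psi$ equal to $1$ on its closed $\frac1{4n}$-neighbourhood and to $0$ off its $\frac1{2n}$-neighbourhood.

Put $\Theta_n=\max_{\psi\in\Psi_n}\Theta_{\psi,q}$ and $\theta_n=\max_{\psi\in\Psi_n}\theta_{\psi,q}$. Since $\log\log(1/r_k)\sim\log k$, formula (9) gives
$$\lambda^{d-Q}\Theta_n\le\Theta\le\lambda^{Q-d}\Theta_n\quad\text{on }T.\tag{13}$$
The left inequality follows from property 2. For the right one, enlarge a set of size $r\in(r_{k+1},r_k]$ to a set of size $r_k$ and use property 1.

Let $E$ be negligible. Almost surely, for every $z$ and Borel $A\subset T$, the set $A_z=(A\cap X^{-1}(z))\setminus E$ satisfies
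$$L(z,A_z)=L(z,A),\qquad\mathcal H^\varphi(A_z)=\mathcal H^\varphi(A\cap X^{-1}(z)),\qquad D_{L(z,\cdot)}=\Theta\ \text{ on }A_z.\tag{14}$$

**Part (a).** By Proposition 8 and (13) with $n=1$, $\Theta$ is bounded by a deterministic constant off a negligible set. Apply (14) and the first half of Lemma 9.

**Part (b).** By Proposition 8, off a single negligible set $E$ we have $\Theta_n=\theta_n$ for all $n$. By (13),
$$\Theta=\theta:=\limsup_n\theta_n\quad\text{off }E.$$
The function $\theta$ is deterministic and Borel. Each fixed $t$ is almost surely outside $E$, so $\theta(t)$ is the almost sure value of $\Theta(t)$. In particular, $\theta$ does not depend on $T$. By (13) and Lemma 7(i), it is bounded away from $0$ and $\infty$ on $T$. Put $\kappa=1/\theta$.

If $A\subset T$ is Borel and $0<u<\theta<v$ on $A$, then (14) and Lemma 9 give
$$v^{-1}L(z,A)\le\mathcal H^\varphi(A\cap X^{-1}(z))\le u^{-1}L(z,A).$$
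This holds on one event of probability one, for all $z,A,u,v$. Partition an arbitrary Borel $A\subset T$ according to the value of $\theta$, and let the mesh tend to $0$. This gives the identity in (b) on $T$. Countable additivity extends it to $O$. The assertions about $\Theta$ hold because $E$ is negligible. ∎

## 6. Proof of Theorem 1(c) and Corollary 2

**(S) implies (D).** Let $v(h)=\mathbb E(Y^0(h)-Y^0(0))^2$. By (A1) and (S), $v(h)\le C\rho(0,h)^2$ near $0$. Since $\sqrt v$ is subadditive, this bound holds on every bounded set.

By Cauchy–Schwarz, the terms of the covariance in (D) that involve $Y^1$ are at most $CrR^{1+\eta}$. Put $h=s-t$, $x=s'-t$ and $\Delta_hv(x)=v(x-h)-v(x)$. The remaining term is $\frac12(v(h)-\Delta_hv(x))$, and $v(h)\le Cr^2$.

The second difference $\Delta_h^2v(x)$ is twice the covariance of two increments of $Y^0$ with step $h$. Hence $|\Delta_h^2v(x)|\le2v(h)$. Iterating the identity $\Delta_h=\frac12\Delta_{2h}-\frac12\Delta_h^2$ gives
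$$|\Delta_hv(x)|\le2^{-n}|\Delta_{2^nh}v(x)|+\sum_{0\le i<n}2^{-i}v(2^ih).$$
Choose $\bar H\in(\frac12,1)$ with $\bar H\ge\max_iH_i$, so that $\rho(0,2^ih)\le C2^{i\bar H}r$. Let $n\ge0$ be the largest integer with $2^{n\bar H}r\le R$. Both terms on the right are then at most
$$C2^{-n}R^2\le CrR\,(r/R)^{1/\bar H-1}.$$
This proves (D), possibly with a smaller $\eta$.

**Under (S), $\kappa$ is constant.** Use $d$ independent copies of $(Y^0,Y^1)$ to write $X=X^0+X^1$, taking the continuous version of $X^0$. By (S),
$$\mathbb E\big|Z_k^{\varepsilon_j}(t)-\Phi_{\varepsilon_j}(X^0_{t,k})\big|\le C\varepsilon_j^{-d-1}r_k^\eta.$$
Together with (11), this gives
$$\sum_{k\in I_j}\mathbb P\big(|Z_k(t)-\Phi_{\varepsilon_j}(X^0_{t,k})|>2\big)\to0.$$
By stationarity of increments, the quantity
$$n_j^0(u)=\sum_{k\in I_j}\mathbb P\big(\Phi_{\varepsilon_j}(X^0_{t,k})>uj^\alpha\big)$$
does not depend on $t$. For $u<v$ we obtain $n_j(t,v)\le n_j^0(u)+o(1)$ and $n_j^0(v)\le n_j(t,u)+o(1)$. Therefore
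$$\theta_{\psi,q}(t)=\inf\{u>0:\limsup_jn_j^0(u)<\infty\}$$
for every $t\in O$. So $\theta$ and $\kappa$ are constant. ∎

**Proof of Corollary 2.** For fractional Brownian motion, (A1) and (S) are immediate. Condition (A2) on rectangles avoiding $0$ is Pitt's strong local nondeterminism [Pi]. The Euclidean form of the gauge follows from $\varphi(r^H)\sim r^{N-Hd}(\log\log(1/r))^{Hd/N}$.

For the heat equation, (A1) and (A2) on compact rectangles of $(0,\infty)\times\mathbb R^n$ are given in [LX, (5.2) and Proposition 5.1]. To verify (S), we use the pinned string of Mueller and Tribe [MT].

Extend one component $W$ of the noise to all real times. Let $G$ be the heat kernel, set equal to $0$ at nonpositive times. Define
$$Y^0(t,x)=\int_{\mathbb R\times\mathbb R^n}\big(G(t-\tau,x-y)-G(-\tau,-y)\big)\,W(d\tau,dy).$$
For $t\ge0$, the part of this integral over $\tau>0$ is $Y(t,x)$. Call the remaining part $-Y^1(t,x)$. By Plancherel's theorem,
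$$\|Y^1(t,x)-Y^1(s,y)\|_2^2=c\int_{\mathbb R^n}\big|e^{-t|\xi|^2+i\xi\cdot x}-e^{-s|\xi|^2+i\xi\cdot y}\big|^2\,|\xi|^{\beta-n-2}\,d\xi.$$
Since $0<\beta<2$, this is finite for $(s,y)=(0,0)$. By translation invariance of the noise, $Y^0$ is therefore well defined on $\mathbb R^{1+n}$ and has stationary increments.

For $s,t\ge t_0>0$, the difference inside the integral has modulus at most $e^{-t_0|\xi|^2}(|\xi|^2|t-s|+|\xi||x-y|)$. So on compact rectangles,
$$\|Y^1(t,x)-Y^1(s,y)\|_2\le C(|t-s|+|x-y|)\le C\rho((t,x),(s,y))^{2/(2-\beta)}.$$
This is (S), and Theorem 1 applies. ∎

## 7. Condition (D) cannot be dropped

Take $N=d=1$, $\rho=|t-s|^{1/2}$ and $O=(0,1)$. Let $w$ be the first coordinate of Hilbert's space-filling curve. Put
$$X(t)=b(t)+\xi\,w(t),$$
where $b$ is a Brownian motion and $\xi$ is an independent standard normal variable. Condition (A1) holds because $w$ is $\frac12$-Hölder. Condition (A2) follows by conditioning on $\xi$ as well.

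**Proposition 10.** *There is $c>0$ such that almost surely, for Lebesgue-almost every $z$,*
$$\mathcal H^\varphi(X^{-1}(z)\cap T)\ge c\,|\xi|\,L(z,T).$$

Since $\xi$ is unbounded and $\int L(z,T)\,dz=|T|$, the conclusion of Theorem 1(b) fails for this field.

*Proof.* Hilbert's curve is $\frac12$-Hölder and maps Lebesgue measure to Lebesgue measure. On an interval of length $r$, its second coordinate stays in an interval of length $C\sqrt r$. So on such an interval the occupation density of $w$ is at most $C\sqrt r$.

Condition on $\xi=x\ne0$. For $u\in[r,2r]$ we have $g_{\sqrt u}(y)\le r^{-1/2}e^{-y^2/(4r)}$. Hence
$$\int_r^{2r}g_{\sqrt u}\big(x(w(s\pm u)-w(s))\big)\,du\le\frac{C\sqrt r}{|x|},$$
where integration is restricted to $s\pm u\in[0,1]$. Summing over dyadic $r$ gives, uniformly in $s$ and for $\lambda>0$,
$$\int_0^\infty e^{-\lambda u}g_{\sqrt u}\big(x(w(s\pm u)-w(s))\big)\,du\le\frac{C}{|x|\sqrt\lambda}.$$

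By independence of Brownian increments and Fatou's lemma, with $s_0=t$,
$$\mathbb E\big[L(X(t),(t,t+h))^m\mid\xi=x\big]\le m!\int_{t<s_1<\dots<s_m<t+h}\prod_ig_{\sqrt{s_i-s_{i-1}}}\big(x(w(s_i)-w(s_{i-1}))\big)\,ds.$$
The right side is at most $m!\,e^{\lambda h}\big(C/(|x|\sqrt\lambda)\big)^m$. The same estimate holds to the left of $t$, and we may add the two sides before removing the mollification. Taking $\lambda=m/h$, the conditional $L^m$ norm of $L(X(t),(t-h,t+h))$ is at most $C\sqrt{mh}/|x|$.

Now take $h=2^{-k}$ and $m=\lceil2\log k\rceil$. Markov's inequality and Borel–Cantelli give, almost surely for each fixed $t$,
$$\limsup_k\frac{L(X(t),(t-2^{-k},t+2^{-k}))}{\sqrt{2^{-k}\log k}}\le\frac{C}{|\xi|}.$$
By Fubini's theorem, almost surely $\Theta\le C'/|\xi|$ Lebesgue-almost everywhere on $T$. By the occupation formula, the same bound holds $L(z,\cdot)$-almost everywhere for almost every $z$. Lemma 9 completes the proof. ∎

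## References

[BM] D. Baraka and T. S. Mountford, The exact Hausdorff measure of the zero set of fractional Brownian motion, *J. Theoret. Probab.* 24 (2011).

[BPT] M. T. Barlow, E. A. Perkins and S. J. Taylor, Two uniform intrinsic constructions for the local time of a class of Lévy processes, *Illinois J. Math.* 30 (1986).

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[Le] C. Y. Lee, The Hausdorff measure of the range and level sets of Gaussian random fields with sectorial local nondeterminism, arXiv:2012.03524.

[LX] C. Y. Lee and Y. Xiao, Local times of anisotropic Gaussian random fields and stochastic heat equation, arXiv:2308.13732.

[MT] C. Mueller and R. Tribe, Hitting properties of a random string, *Electron. J. Probab.* 7 (2002).

[Pe] E. Perkins, The exact Hausdorff measure of the level sets of Brownian motion, *Z. Wahrsch. Verw. Gebiete* 58 (1981), 373–388.

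[Pi] L. D. Pitt, Local times for Gaussian vector fields, *Indiana Univ. Math. J.* 27 (1978), 309–330.

[Ta] M. Talagrand, Hausdorff measure of trajectories of multiparameter fractional Brownian motion, *Ann. Probab.* 23 (1995), 767–775.

[TW] S. J. Taylor and J. G. Wendel, The exact Hausdorff measure of the zero set of a stable process, *Z. Wahrsch. Verw. Gebiete* 6 (1966), 170–180.

[X97] Y. Xiao, Hölder conditions for the local times and the Hausdorff measure of the level sets of Gaussian random fields, *Probab. Theory Related Fields* 109 (1997), 129–157.

[X09] Y. Xiao, Sample path properties of anisotropic Gaussian random fields, in *A Minicourse on Stochastic Partial Differential Equations*, Lecture Notes in Math. 1962, Springer, 2009.
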